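\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,indentfirst,geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\sloppy

\hfill{16T25, 20E06, 20E26 (MSC2020)}

\begin{center}
{\Large
Universal enveloping Rota--Baxter groups \\
of skew left braces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V. Bardakov and V. Gubarev proved that every skew left brace $A$ embeds into a Rota--Baxter group, defined on the semidirect product $\widetilde{A}$ of the two groups of~$A$.
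We determine the universal Rota--Baxter group $U(A)$ containing~$A$.
It is the free product of $\widetilde{A}$ and a free group, and its multiplicative group is the free product of the multiplicative group of $A$ and a free group.
We realize $U(A)$ explicitly by sequences and show that it is residually finite if and only if $A$ is.
The same construction gives the free Rota--Baxter group and the free skew left brace.
Both groups of a free skew left brace are free, this brace is residually a finite $p$-brace for every prime~$p$, and its word problem is solvable in polynomial time.

{\it Keywords}:
Rota--Baxter group, skew left brace, universal envelope, free skew left brace, free product, residual finiteness.
\end{abstract}

\section{Introduction}

Braces of W. Rump~\cite{Rump} and skew left braces of L. Guarnieri and L. Vendramin~\cite{GV} serve to construct set-theoretical solutions to the Yang--Baxter equation.
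A skew left brace is a set $A$ with two group structures $A^{(\cdot)}$ and $A^{(\circ)}$, called additive and multiplicative, such that
$$
a\circ(bc)=(a\circ b)a^{-1}(a\circ c),\quad a,b,c\in A.
$$

In 2021, L. Guo, H. Lang and Y. Sheng~\cite{GLS} carried Rota--Baxter operators over from algebras to groups.
A Rota--Baxter group (RB-group) is a group $G$ with a map $B\colon G\to G$ such that
$$
B(g)B(h)=B(gB(g)hB(g)^{-1}),\quad g,h\in G.
$$
V. Bardakov and V. Gubarev~\cite{BG} observed that the product $g\circ h=gB(g)hB(g)^{-1}$ turns $G$ into a skew left brace $G(B)$.
Their main theorem says that every skew left brace $A$ embeds into an RB-group, namely into $\widetilde{A}=A^{(\circ)}\ltimes A^{(\cdot)}$ with a splitting operator.
Later, A. Caranti and L. Stefanello~\cite{CS} characterized the skew left braces of the form $G(B)$.
The construction of $\widetilde{A}$ was extended to relative Rota--Baxter operators in~\cite{BKSZZ}, and its functorial and cohomological properties were studied in~\cite{BS}.

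The embedding theorem is equivalent to the injectivity of the canonical map from $A$ to its universal enveloping RB-group $U(A)$, but it does not say what $U(A)$ is.
For algebras, the corresponding embedding theorem~\cite{GK13} was followed by Poincar\'e--Birkhoff--Witt type descriptions of universal envelopes~\cite{Gub,GK17}.
We know of no such description for groups, and the aim of this work is to give one.

We prove (Theorem~\ref{thm:main}) that for every skew left brace $A$
\begin{equation}\label{eq:intro}
U(A)=\widetilde{A}*F(B(T)),\qquad U(A)^{(\circ)}=A^{(\circ)}*F(T),
\end{equation}
where $F(\cdot)$ denotes a free group and $T$ is a recursively chosen set of coset representatives.
Thus, the envelope of Bardakov and Gubarev is a free factor of the universal one, and it carries all the group relations of $U(A)$.
We obtain $U(A)$ inside an explicit RB-group of sequences.
This model shows that the functor $U$ preserves embeddings, and that $U(A)$ is residually finite if and only if $A$ is (Theorem~\ref{thm:rf}).
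In particular, for finite $A$ any two elements of $U(A)$ are distinguished in some finite RB-group.

The problem of describing free skew left braces was posed in~\cite[Problem~12]{Problems}.
J. Orza~\cite{Orza} presented them as quotients by a certain congruence, and in~\cite{BG} they were located inside free RB-groups.
A construction of free RB-groups by bracketed words was proposed in~\cite{GGLZ}, see Remark~\ref{rem:GGLZ}.
Related free objects, in other categories, are the free post-groups over left-regular magmas~\cite{AEM} and the free right nilpotent skew left braces of a fixed class~\cite{JLPTV}.
For the latter, results on freeness of the two groups and on residual finiteness are obtained in~\cite{JLPTV}.

We show that the free RB-group on a set $X$ is generated by the sequences $(x_0,x_1,\ldots)$, $x\in X$, of free variables under the coordinatewise product and the operator of partial products
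\begin{equation}\label{eq:partial}
B(g_0,g_1,g_2,\ldots)=(e,\ g_0,\ g_1g_0,\ g_2g_1g_0,\ \ldots).
\end{equation}
A word with $n$ occurrences of $B$ is trivial if and only if its coordinate with index $n$ is trivial, and this index cannot be lowered (Theorem~\ref{thm:identities}).
It follows that the free skew left brace has free additive and multiplicative groups, is residually a finite $p$-brace, and has word problem solvable in polynomial time (Theorem~\ref{thm:freebrace}).

The idea of a model by sequences is due to G.-C. Rota~\cite{Rota}, who obtained free commutative Baxter algebras from partial sums; see~\cite{EGP} for a noncommutative version.
On finite direct powers of a group, the operator~\eqref{eq:partial} appears in~\cite{BG1}.
What is new here is the version of the model adapted to a given skew left brace, and the proof that it has no superfluous relations.

The paper has the following {\bf outline}.
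In~\S2, we collect the facts we need on RB-groups and amalgamated products.
In~\S3, we define RB-groups of sequences, and in~\S4 we prove the free product decomposition for them.
In~\S5, we apply it to universal envelopes of skew left braces.
In~\S6, we study free RB-groups and free skew left braces.

\section{Preliminaries}

\subsection{Rota--Baxter groups and skew left braces}

In a skew left brace, $\bar a$ denotes the inverse of $a$ under $\circ$, and $\lambda_a(b)=a^{-1}(a\circ b)$.
The map $a\mapsto\lambda_a$ is an action of $A^{(\circ)}$ on $A^{(\cdot)}$ by automorphisms~\cite{GV}.

Let $(G,B)$ be an RB-group. Put $B_+(g)=gB(g)$.
Both $B$ and $B_+$ are homomorphisms from $G^{(\circ)}$ to $G$~\cite{GLS}, and
\begin{equation}\label{eq:basic}
g=B_+(g)B(g)^{-1},\quad
g\circ h=B_+(g)hB(g)^{-1},\quad
\bar g=B(g)^{-1}g^{-1}B(g).
\end{equation}
If $I$ is a normal subgroup of $G$ with $B(I)\subseteq I$, then $G/I$ is an RB-group, since
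$B(gi)=B(g)B(B(g)^{-1}iB(g))\in B(g)I$ for $i\in I$.

An exact factorization $P=HL$, $H\cap L=\{e\}$, defines the {\it splitting} RB-operator $B_0(hl)=l^{-1}$ on $P$~\cite{GLS}.
Note that $B_0(x)\in L$ and $xB_0(x)\in H$ for all $x\in P$.

\begin{theorem}[\cite{BG}]\label{thm:BG}
Let $A$ be a skew left brace and let $\widetilde{A}$ be the set $A\times A$ with the product
$(x,y)(z,t)=(x\circ z,y\lambda_x(t))$.
The subgroups $H=\{(a,a)\}$ and $L=\{(a,e)\}$ form an exact factorization of~$\widetilde{A}$, its splitting operator is $B_0(x,y)=(\bar x\circ y,e)$, and $a\mapsto(e,a)$ embeds $A$ into $\widetilde{A}(B_0)$.
\end{theorem}

We identify $a$ with $(e,a)$. Then $B_0(a)=(a,e)$, $aB_0(a)=(a,a)$, and $(x,y)=yB_0(x)$.

\begin{lemma}\label{lem:tilde}
Let $(G',B')$ be an RB-group. Every homomorphism of skew left braces $f\colon A\to G'(B')$ extends to a group homomorphism $f\colon\widetilde{A}\to G'$ such that $f(B_0(a))=B'(f(a))$ for all $a\in A$.
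\end{lemma}

\begin{proof}
Put $f(x,y)=f(y)B'(f(x))$. This map is a homomorphism, because $x\mapsto B'(f(x))$ is a homomorphism on $A^{(\circ)}$ and
$B'(f(x))f(t)B'(f(x))^{-1}=f(\lambda_x(t))$.
\end{proof}

\subsection{Amalgamated products}

Every element $g$ of an amalgamated product $P*_DM$ has a {\it reduced form}
\begin{equation}\label{eq:reduced}
g=y_0x_1y_1\ldots x_ry_r,\quad r\geq0,\quad x_j\in P\setminus D,\quad y_j\in M,\quad y_j\notin D\ \text{ for } 0<j<r.
\end{equation}
We use two consequences of the normal form theorem~\cite[Ch.~I]{Serre}.

\smallskip
(N1) If $r\geq1$ in~\eqref{eq:reduced}, then $g\notin M$. If $y_j\notin D$ for some $j$, then $g\notin P$.

(N2) Every coset $gM$ has a representative $x_0y_1x_1\ldots y_rx_r$ with $r\geq0$, $x_0\in P$, and $x_j\in P\setminus D$, $y_j\in M\setminus D$ for $j\geq1$.
The coset $x_0D$ depends only on $gM$, and we call it the {\it head} of $gM$.
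For $x\in P$, the head of $xgM$ is $xx_0D$.
\smallskip

In the Bass--Serre tree, the head is the first edge of the path from the vertex $P$ to the vertex $gM$.

Every element of a free product $G*F(T)$ is uniquely written as
$c_0t_1^{\varepsilon_1}c_1\ldots t_m^{\varepsilon_m}c_m$,
where $c_i\in G$, $t_i\in T$, $\varepsilon_i=\pm1$, and $c_i\neq e$ whenever $t_i=t_{i+1}$ and $\varepsilon_i=-\varepsilon_{i+1}$.
We call such a word {\it reduced}, $m$ its {\it length}, and $c_i$ its {\it coefficients}.

\section{Rota--Baxter groups of sequences}

The following notion allows us to treat envelopes and free objects together.

\begin{definition}
An {\it initial pair} $(P,C)$ consists of a group $P$ with an exact factorization $P=HL$ and its splitting operator $B_0$, and of a subgroup $C$ of $(P,\circ_{B_0})$ on which both maps $c\mapsto B_0(c)$ and $c\mapsto cB_0(c)$ are injective.
\end{definition}

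\begin{example}\label{ex:pairs}
a) For a skew left brace $A$, the pair $(\widetilde{A},A)$ is initial.

b) For a set $X$, the pair $(F(X),\{e\})$ with $H=F(X)$ and $L=\{e\}$ is initial.
\end{example}

Fix an initial pair $(P,C)$ and put $D=B_0(C)\leq L$.
Take copies $P[0],P[1],\ldots$ of $P$, and let $x[k]$ denote the copy of $x\in P$ in $P[k]$.
Define groups $K_0\leq K_1\leq\ldots$ by
$$
K_0=P[0],\qquad K_k=P[k]*_{D[k]}K_{k-1},\quad k\geq1,
$$
where $D[k]$ is identified with a subgroup of $P[k-1]$ by the rule
\begin{equation}\label{eq:glue}
B_0(c)[k]=(cB_0(c))[k-1],\quad c\in C.
\end{equation}

Let $W=\prod_{k\geq0}K_k$ be the Cartesian product, and write $g[k]$ for the $k$th coordinate of $g\in W$.
We identify $x\in P$ with the sequence $(x[0],x[1],\ldots)$, so that $P\leq W$ and the two uses of $x[k]$ agree.
Define $B\colon W\to W$ by
\begin{equation}\label{eq:B}
B(g)[0]=B_0(g[0]),\qquad B(g)[k+1]=g[k]\,B(g)[k].
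\end{equation}
The second formula can be written as
\begin{equation}\label{eq:shift}
B(g)[k+1]=B_+(g)[k]\in K_k,\quad k\geq0.
\end{equation}

\begin{proposition}\label{prop:W}
The map $B$ is an RB-operator on $W$, and $B(c)=B_0(c)$ for all $c\in C$. In particular, $C$ is a subgroup of $W^{(\circ)}$.
\end{proposition}

\begin{proof}
We compare $B(g\circ h)$ and $B(g)B(h)$ coordinate by coordinate.
They agree at the index~$0$, since $B_0$ is an RB-operator. If they agree at the index $k$, then
$$
B(g\circ h)[k+1]=\big(gB(g)hB(g)^{-1}\cdot B(g)B(h)\big)[k]=B(g)[k+1]\,B(h)[k+1].
$$
The equality $B(c)[k]=B_0(c)[k]$ follows by induction on $k$ from~\eqref{eq:glue}.
\end{proof}

Outside $C$ the operators $B$ and $B_0$ need not agree. From now on $\circ$ refers to~$B$.
The next lemma will be the source of all contradictions in~\S4.

\begin{lemma}\label{lem:orbit}
Let $u,v,h^{(0)},h^{(1)},\ldots\in W$ satisfy
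$B(h^{(j+1)})=u^{-1}B_+(h^{(j)})v$ for all $j\geq0$.
Then $h^{(1)}\circ v=u$.
\end{lemma}

\begin{proof}
Put $\gamma_j=\bar u\circ h^{(j)}\circ v$. Then
$$
B(\gamma_{j+1})=B(u)^{-1}u^{-1}B_+(h^{(j)})vB(v)=B_+(\gamma_j).
$$
At the index $0$, the left-hand side lies in $L[0]$ and the right-hand side lies in $H[0]$. Hence, $B(\gamma_j)[0]=e$ for all $j\geq1$.
By~\eqref{eq:shift}, we also have $B(\gamma_j)[k+1]=B(\gamma_{j+1})[k]$.
So, $B(\gamma_j)[k]=B(\gamma_{j+k})[0]=e$ for $j\geq1$ and all~$k$.
Thus, $B(\gamma_1)=e$ and $B_+(\gamma_1)=B(\gamma_2)=e$, which gives $\gamma_1=e$ by~\eqref{eq:basic}.
\end{proof}

\section{Free product decomposition}

We keep the notation of~\S3. The words ``for almost all $k$'' mean ``for all but finitely many~$k$''.

\subsection{Admissible subgroups}

\begin{definition}
Let $C\leq\Lambda\leq W^{(\circ)}$, and let $G_\Lambda$ be the subgroup of $(W,\cdot)$ generated by $P$ and $B(\Lambda)$.
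We call $\Lambda$ {\it admissible} if

1) $\Lambda\subseteq G_\Lambda$,

2) for every $\gamma\in\Lambda\setminus C$, we have $B(\gamma)[k]\notin D[k]$ for almost all $k$.
\end{definition}

The subgroup $C$ is admissible, and $G_C=P$.
For admissible $\Lambda$ we have $B_+(\Lambda)\subseteq G_\Lambda$.
Hence, by~\eqref{eq:basic}, $G_\Lambda$ is a union of cosets $\Lambda\circ g$.

\begin{lemma}\label{lem:adm}
Let $\Lambda$ be admissible. Then

a) $B$ and $B_+$ are injective on $\Lambda$,

b) $G_\Lambda=P*_DB(\Lambda)$,

c) if $g\in G_\Lambda\setminus B(\Lambda)$, then $g[k]\notin K_{k-1}$ for almost all $k$,

d) if $g\in G_\Lambda\setminus\{e\}$, then $g[k]\neq e$ for almost all $k$.
\end{lemma}

\begin{proof}
If $B(\gamma)=e$ or $B_+(\gamma)=e$, then $B(\gamma)[k]=e$ for all $k\geq1$ by~\eqref{eq:shift}.
For $\gamma\in\Lambda$, condition~2) gives $\gamma\in C$, and so $\gamma=e$. This proves~a).

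Consider a reduced form~\eqref{eq:reduced} in the abstract group $P*_DB(\Lambda)$.
By~\eqref{eq:shift} and condition~2), for almost all $k$ the $k$th coordinates of its factors make up a reduced form in $K_k=P[k]*_{D[k]}K_{k-1}$.
If $r\geq1$, their product is not in $K_{k-1}$ by~(N1).
If $r=0$ and $y_0\neq e$, then $y_0[k]\neq e$ for almost all $k$: this is clear for $y_0\in D$, and otherwise it follows from~2).
This proves b)--d).
\end{proof}

The next proposition is the main step of the work.
Its proof takes a shortest relation which holds in infinitely many coordinates and shifts it by one coordinate.
The result is again a shortest relation, and the iteration of this procedure contradicts Lemma~\ref{lem:orbit}.

\begin{proposition}\label{prop:key}
Let $\Lambda$ be admissible and $\tau\in G_\Lambda\setminus\Lambda$.
Then the subgroup $\Lambda'$ of $W^{(\circ)}$ generated by $\Lambda$ and $\tau$ is the free product $\Lambda*F(\{\tau\})$, and it is admissible.
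\end{proposition}

\begin{proof}
Take new letters $s,t$ and form the abstract groups
$$
\Lambda^*=\Lambda*F(\{s\}),\qquad M=B(\Lambda)*F(\{t\}),\qquad G^*=G_\Lambda*F(\{t\})=P*_DM.
$$
The last equality holds by Lemma~\ref{lem:adm}b.
Define homomorphisms $\beta,\beta_+\colon\Lambda^*\to G^*$ which coincide on $\Lambda$ with $B$ and $B_+$ respectively and satisfy $\beta(s)=t$, $\beta_+(s)=\tau t$.
Then $\beta$ is a length-preserving isomorphism onto $M$.

Let $w=h_0s^{\varepsilon_1}h_1\ldots s^{\varepsilon_m}h_m$ be a reduced word. Then
\begin{equation}\label{eq:coeff}
\beta_+(w)=c_0t^{\varepsilon_1}c_1\ldots t^{\varepsilon_m}c_m,\qquad c_i=u_i^{-1}B_+(h_i)v_i,
\end{equation}
where $u_i=\tau$ if $i\geq1$ and $\varepsilon_i=-1$, $v_i=\tau$ if $i<m$ and $\varepsilon_{i+1}=1$, and all the other $u_i,v_i$ equal~$e$.
If $\varepsilon_i=-\varepsilon_{i+1}$, then $u_i=v_i$ and $h_i\neq e$, so $c_i\neq e$ by Lemma~\ref{lem:adm}a.
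Hence, the word~\eqref{eq:coeff} is reduced.

For $g\in G^*$, let $g[k]$ be the $k$th coordinate of the image of $g$ under the homomorphism $G^*\to W$ which is identical on $G_\Lambda$ and sends $t$ to $B(\tau)$.
By~\eqref{eq:shift},
\begin{equation}\label{eq:shift2}
\beta(w)[k+1]=\beta_+(w)[k]\quad (w\in\Lambda^*),\qquad y[k+1]\in K_k\quad (y\in M).
\end{equation}

Call $y\in M$ {\it bad} if it has positive length and $y[k]\in D[k]$ for infinitely many~$k$.
It is enough to show that there are no bad elements.
Indeed, then the natural map $\Lambda^*\to\Lambda'$ is injective and $\Lambda'$ satisfies condition~2).
Condition~1) follows from~\eqref{eq:basic}, since $B_+(\Lambda')$ is generated by $B_+(\Lambda)$ and $\tau B(\tau)$, which lie in $G_{\Lambda'}$.

Suppose that bad elements exist, and let $m\geq1$ be their least length.

\smallskip
{\sc Step 1.} {\it If $\beta(w)$ is bad of length $m$, then $\beta_+(w)=zy'z'$ for some $z,z'\in G_\Lambda$ and $y'\in M$.}

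By~\eqref{eq:shift2} and~\eqref{eq:glue}, we have $\beta_+(w)[k]\in D[k+1]\subseteq P[k]$ for infinitely many~$k$.
Write $\beta_+(w)=y_0x_1y_1\ldots x_ry_r$ in reduced form in $P*_DM$.
Two neighboring letters $t^{\pm1}$ which come from different factors $y_j$ are separated by an element of $G_\Lambda\setminus B(\Lambda)$, by~(N1).
So, they do not cancel, and the lengths of $y_0,\ldots,y_r$ add up to~$m$.

Assume that all these lengths are less than $m$.
Then each $y_j\notin D$ satisfies $y_j[k]\in K_{k-1}\setminus D[k]$ for almost all $k$.
This follows from the choice of $m$ if $y_j$ has positive length, and from condition~2) otherwise.
At least one $y_j$ lies outside $D$, as $m\geq1$.
By~(N1), $\beta_+(w)[k]\notin P[k]$ for almost all $k$, a contradiction.
So, one of the $y_j$ has length $m$, and all the others lie in $B(\Lambda)$, as required.

\smallskip
Call $y\in M$ {\it null} if $y[k]=e$ for infinitely many $k$.

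{\sc Step 2.} {\it There is a null element of length $m$.}

Let $y=\beta(w)$ be bad of length $m$, and take $z,y',z'$ from Step~1.
For infinitely many $k\geq1$ there is $c\in C$, possibly depending on $k$, such that
\begin{equation}\label{eq:step2}
y[k+1]=B(c)[k+1],\quad\text{i.\,e.,}\quad (zy'z')[k]=B_+(c)[k].
\end{equation}
Since $y'[k]\in K_{k-1}$, this implies
$$
B_+(c)[k]\;z'[k]^{-1}K_{k-1}=z[k]K_{k-1}.
$$
Let $xD$ and $x'D$ be the heads of the cosets $zB(\Lambda)$ and $z'^{-1}B(\Lambda)$ in $P*_DB(\Lambda)$.
By condition~2), for almost all $k$ the heads of $z[k]K_{k-1}$ and $z'[k]^{-1}K_{k-1}$ in $K_k$ are $x[k]D[k]$ and $x'[k]D[k]$.
Hence, for large $k$ the equality~\eqref{eq:step2} implies
$$
B_+(c)x'D=xD.
$$
The group $H$ acts freely on $P/D$. Indeed, if $g=hl$ with $h\in H$, $l\in L$, then
$H\cap gDg^{-1}\subseteq h(H\cap L)h^{-1}=\{e\}$.
Since $B_+$ embeds $C$ into $H$, the element $c$ in~\eqref{eq:step2} is the same for all large~$k$.
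Then $B(c)^{-1}y$ is null of length $m$.

\smallskip
{\sc Step 3.} {\it Shifting a null element.}

A conjugate of a null element in $M$ is null.
A null element of length $0$ is trivial by Lemma~\ref{lem:adm}d, and one of positive length is bad.
So, after cyclic reduction Step~2 gives a null element $\beta(w)$, where
$$
w=s^{\varepsilon_1}h_1\ldots s^{\varepsilon_m}h_m
$$
is cyclically reduced. This means that $h_i\neq e$ whenever $\varepsilon_i=-\varepsilon_{i+1}$, for $1\leq i\leq m$, where $\varepsilon_{m+1}=\varepsilon_1$.
Take $u_i,v_i$ from~\eqref{eq:coeff}, but now put $v_m=v_0$. Then
\begin{equation}\label{eq:cyclic}
v_0^{-1}\beta_+(w)v_0=t^{\varepsilon_1}d_1\ldots t^{\varepsilon_m}d_m,\qquad d_i=u_i^{-1}B_+(h_i)v_i.
\end{equation}
By Step~1 and the uniqueness of reduced words, $d_1,\ldots,d_{m-1}\in B(\Lambda)$.
By~\eqref{eq:shift2}, the $k$th coordinate of~\eqref{eq:cyclic} is trivial for infinitely many $k$.
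For these $k\geq 1$ we get $d_m[k]\in K_{k-1}$, so $d_m\in B(\Lambda)$ by Lemma~\ref{lem:adm}c.

Write $d_i=B(h_i')$ with $h_i'\in\Lambda$, and put $w'=s^{\varepsilon_1}h_1'\ldots s^{\varepsilon_m}h_m'$.
Then $\beta(w')$ equals~\eqref{eq:cyclic}, so it is null.
The word $w'$ is cyclically reduced, since $\varepsilon_i=-\varepsilon_{i+1}$ implies $u_i=v_i$ and $d_i\neq e$.

Thus, we may apply the same procedure to $w'$, and so on.
The signs $\varepsilon_i$, and hence the elements $u_i,v_i$, never change.
We obtain an infinite sequence $h^{(0)}=h_1$, $h^{(1)}=h_1',\ldots$ in $\Lambda$ with
$B(h^{(j+1)})=u_1^{-1}B_+(h^{(j)})v_1$.
Lemma~\ref{lem:orbit} gives $h_1'\circ v_1=u_1$.

If $\varepsilon_1=\varepsilon_2$, then $\{u_1,v_1\}=\{e,\tau\}$, and so $\tau\in\Lambda$, contrary to the hypothesis.
If $\varepsilon_1=-\varepsilon_2$, then $u_1=v_1$ and $h_1'=e$, although $w'$ is cyclically reduced.
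Hence, there are no bad elements.
\end{proof}

\begin{corollary}\label{cor:family}
Let $\Lambda$ be admissible, and let $T\subseteq G_\Lambda\setminus\Lambda$ be a set whose elements lie in pairwise distinct cosets $\Lambda\circ\tau$.
Then the subgroup $\Lambda'$ of $W^{(\circ)}$ generated by $\Lambda$ and $T$ is admissible, and
$$
\Lambda'=\Lambda*F(T),\qquad G_{\Lambda'}=G_\Lambda*F(B(T)).
$$
\end{corollary}

\begin{proof}
The last equality follows from the other assertions and Lemma~\ref{lem:adm}a,b.
These assertions can be checked on finite subsets of $T$, so we use induction on $|T|$.
Let the statement hold for $T$, and let $\tau\in G_\Lambda$ lie neither in $\Lambda$ nor in any $\Lambda\circ\sigma$, $\sigma\in T$.
By Proposition~\ref{prop:key} applied to $\Lambda'$, it suffices to show that $\tau\notin\Lambda'$.

Otherwise, $w=\bar\tau$ lies in $\Lambda'\setminus\Lambda$, and $w\circ\tau=e$ means that $B_+(w)\tau=B(w)$.
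Let the reduced word for $w$ end with the letter $\sigma\in T$ in the power $\varepsilon$, followed by the coefficient $h\in\Lambda$.
Expand $B_+(w)$ as in~\eqref{eq:coeff}; for the same reason as there, we get a reduced word in $G_\Lambda*F(B(T))$.
Comparing the last coefficients, we obtain $B_+(h)\tau=B(h)$ if $\varepsilon=1$, and $\sigma^{-1}B_+(h)\tau=B(h)$ if $\varepsilon=-1$.
By~\eqref{eq:basic}, $h\circ\tau\in\{e,\sigma\}$, a contradiction.
\end{proof}

\subsection{The RB-subgroup generated by $P$}

Put $\Lambda_0=C$ and $G_0=P$. Given $\Lambda_n$ and $G_n$, choose any set $T_n$ of representatives of the cosets $\Lambda_n\circ g$, $g\in G_n\setminus\Lambda_n$.
Let $\Lambda_{n+1}$ be the subgroup of $W^{(\circ)}$ generated by $\Lambda_n$ and $T_n$, and let $G_{n+1}=G_{\Lambda_{n+1}}$.
Finally, put $T=\bigcup_nT_n$.

\begin{theorem}\label{thm:general}
Let $(P,C)$ be an initial pair, and let $U$ be the RB-subgroup of $W$ generated by $P$.

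a) We have $U=P*F(B(T))$ and $U^{(\circ)}=C*F(T)$. If $C\neq P$, then $T$ is infinite.

b) The maps $B$ and $B_+$ are injective on $U$, and $U=P*_DB(U)$.

c) Let $(G',B')$ be an RB-group and let $f\colon P\to G'$ be a group homomorphism with $f(B_0(c))=B'(f(c))$ for all $c\in C$.
Then $f$ extends uniquely to a homomorphism of RB-groups $U\to G'$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:family}, all $\Lambda_n$ are admissible, and
$$
\Lambda_{n+1}=\Lambda_n*F(T_n),\qquad G_{n+1}=G_n*F(B(T_n)).
$$
We have $\Lambda_n\subseteq G_n\subseteq\Lambda_{n+1}$ and $B(\Lambda_n)\subseteq G_n$.
So, $\bigcup_n\Lambda_n=\bigcup_nG_n$ is an RB-subgroup, and it equals $U$.
This gives both decompositions in~a).
Moreover, $U$ is admissible and $G_U=U$, so b) follows from Lemma~\ref{lem:adm}.

If $C\neq P$, then $T_0\neq\varnothing$. Suppose that $\tau\in T_n$.
Let $\chi\colon G_{n+1}\to\mathbb{Z}$ send $B(\tau)$ to $1$ and vanish on $G_n$ and on the other elements of $B(T_n)$.
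The homomorphisms $\chi B$ and $\chi B_+$ agree on $\Lambda_n$ and on $T_n$, hence on $\Lambda_{n+1}$.
By~\eqref{eq:basic}, $\chi$ vanishes on $\Lambda_{n+1}$. Thus, $B(\tau)\in G_{n+1}\setminus\Lambda_{n+1}$ and $T_{n+1}\neq\varnothing$.
So, $T$ is infinite.

c) Extend $f$ from $G_n$ to $G_{n+1}$ by $f(B(\tau))=B'(f(\tau))$, $\tau\in T_n$.
We get a group homomorphism $f\colon U\to G'$.
Let $S=\{g\in U\mid f(B(g))=B'(f(g))\}$.
For $g\in S$ and $h\in U$, we have $f(g\circ h)=f(g)\circ f(h)$ and $f(\bar g)=\overline{f(g)}$.
Since $B$ and $B'$ are homomorphisms on the multiplicative groups, $S$ is a subgroup of $U^{(\circ)}$.
It contains $C$ and $T$, so $S=U$. The extension is unique, as $P$ generates $U$ as an RB-group.
\end{proof}

\section{Universal envelopes of skew left braces}

\subsection{Structure of the envelope}

\begin{definition}
The {\it universal enveloping RB-group} of a skew left brace $A$ is an RB-group $U(A)$ with a homomorphism of skew left braces $A\to U(A)$ such that every homomorphism $A\to G'(B')$ factors through a unique homomorphism of RB-groups $U(A)\to G'$.
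\end{definition}

In this section, $W=W(A)$, $K_k=K_k(A)$ and $T$ correspond to the initial pair $(\widetilde{A},A)$. Here $D=L$.

\begin{theorem}\label{thm:main}
Let $A$ be an arbitrary skew left brace.

a) $U(A)$ is the RB-subgroup of $W(A)$ generated by $A$.

b) $U(A)=\widetilde{A}*F(B(T))$ and $U(A)^{(\circ)}=A^{(\circ)}*F(T)$.
If $A\neq\{e\}$, then both free factors $F(T)$ and $F(B(T))$ have rank $\max(|A|,\aleph_0)$.

c) The operator $B$ is injective on $U(A)$, and $U(A)=\widetilde{A}*_LB(U(A))$.
\end{theorem}

\begin{proof}
Since $\widetilde{A}=AB(A)$, the RB-subgroup generated by $A$ is the group $U$ of Theorem~\ref{thm:general}.
It has the universal property by Lemma~\ref{lem:tilde} and Theorem~\ref{thm:general}c.
It remains to find $|T|$.
For $a\in A$ and $(x,y)\in\widetilde{A}$, we have
$$
a\circ(x,y)=(a,a)(x,y)(\bar a,e)=(a\circ x\circ\bar a,\,a\circ y).
$$
So, every coset $A\circ(x,y)$ contains exactly one element of $L$, and we may take $T_0=\{B(a)\mid a\in A,\ a\neq e\}$.
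Since $T$ is infinite and $|U|\leq\max(|A|,\aleph_0)$, we are done.
\end{proof}

The projection $g\mapsto g[0]$ maps $U(A)$ onto the RB-group $(\widetilde{A},B_0)$ of Theorem~\ref{thm:BG}.
So, the envelope from~\cite{BG} is the zeroth coordinate of the universal one.

\begin{example}
Let $A=\{e,a\}$ and $b=B(a)$. Then $\widetilde{A}=\langle a\rangle\times\langle b\rangle$, and
$$
U(A)\cong(\mathbb{Z}_2\times\mathbb{Z}_2)*F_\infty,\qquad U(A)^{(\circ)}\cong\mathbb{Z}_2*F_\infty,
$$
where $F_\infty$ is free of countable rank.
The group $K_k$ is generated by involutions $b_0,\ldots,b_{k+1}$ with the defining relations $b_ib_{i+1}=b_{i+1}b_i$, and $b[k]=b_k$, $a[k]=b_{k+1}b_k$.
We have $B_0(b)=b$, while
$B(b)=(b_0,\ e,\ b_1,\ b_2b_1,\ b_3b_2b_1,\ \ldots)$
is one of the free generators of $F_\infty$.
\end{example}

\subsection{Embeddings and finite quotients}

A homomorphism of skew left braces $f\colon A\to A'$ induces the homomorphism $(x,y)\mapsto(f(x),f(y))$ from $\widetilde{A}$ to $\widetilde{A'}$, which commutes with $B_0$.
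Hence, it induces homomorphisms $K_k(A)\to K_k(A')$ and a homomorphism of RB-groups $W(A)\to W(A')$, all denoted by $f_*$.
The restriction of $f_*$ to $U(A)$ is the canonical map $U(A)\to U(A')$.

The rule $(x,y)[j]\mapsto x$ respects~\eqref{eq:glue}, so it defines homomorphisms $\rho\colon K_k\to A^{(\circ)}$.
For $g\in K_{k-1}$ and $(x,y)\in\widetilde{A}$, we have
\begin{equation}\label{eq:member}
g\in D[k]\iff g=(\rho(g),\rho(g))[k-1],\qquad (x,y)[k]\in D[k]\iff y=e.
\end{equation}

\begin{lemma}\label{lem:local}
For every $g\in U(A)\setminus\{e\}$ there is a finite set $Z\subseteq A$ such that $f_*(g)\neq e$ for every homomorphism $f\colon A\to A'$ which is injective on $Z$.
\end{lemma}

\begin{proof}
Some coordinate of $g$ is nontrivial, so it suffices to prove the same statement for $g\in K_k\setminus\{e\}$. We use induction on $k$.
For $g=(x,y)[0]$, take $Z=\{e,x,y\}$.

Let $k\geq1$ and write $g$ in reduced form~\eqref{eq:reduced} in $P[k]*_{D[k]}K_{k-1}$.
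If $r=0$, the induction hypothesis applies. Let $r\geq1$.
By~\eqref{eq:member}, the elements $y_j\cdot(\rho(y_j),\rho(y_j))[k-1]^{-1}$, $0<j<r$, of $K_{k-1}$ are nontrivial.
Let $Z$ be the union of the finite sets given for them by the induction hypothesis, together with $e$ and the second components of $x_1,\ldots,x_r$.
If $f$ is injective on $Z$, then by~\eqref{eq:member} the map $f_*$ takes our reduced form to a reduced form with the same $r$. So, $f_*(g)\neq e$.
\end{proof}

\begin{corollary}
If $A$ is a skew left subbrace of $A'$, then the canonical map $U(A)\to U(A')$ is injective.
\end{corollary}

An RB-group is {\it residually finite} if its homomorphisms to finite RB-groups separate its elements.
It is {\it residually $p$-finite}, for a prime $p$, if RB-groups of $p$-power order suffice.
We use the same terms for skew left braces.

\begin{theorem}\label{thm:rf}
The RB-group $U(A)$ is residually finite (residually $p$-finite) if and only if the skew left brace $A$ is residually finite (residually $p$-finite).
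\end{theorem}

\begin{proof}
The condition is necessary, since $A\subseteq U(A)$.
To prove that it is sufficient, we may assume by Lemma~\ref{lem:local} that $A$ is finite (of $p$-power order).
Let $g\in U(A)$ and $g[k]\neq e$.

For $0\leq j\leq k$, define $\pi_j\colon K_k\to\widetilde{A}$ by
$$
\pi_j((x,y)[i])=
\begin{cases}
(x,e), & i<j,\\
(x,y), & i=j,\\
(x,x), & i>j.
\end{cases}
$$
These formulas respect the relations $(a,e)[i]=(a,a)[i-1]$ of~\eqref{eq:glue}, so $\pi_j$ is a homomorphism.
The normal subgroup $N_0=\bigcap_j\ker\pi_j$ has index dividing $|A|^{2(k+1)}$, and it meets each of $P[0],\ldots,P[k]$ trivially.
Hence, $N_0$ acts freely on the Bass--Serre tree of $K_k$, regarded as a tree product of these groups.
So, $N_0$ is a free group~\cite[Ch.~I]{Serre}, and it is finitely generated.

Free groups are residually finite $p$-groups for every prime $p$.
Therefore, $N_0$ has a characteristic subgroup $N$ of $p$-power index with $g[k]\notin N$; in the residually finite case we take any $p$.
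The subgroup $N$ is normal in $K_k$. Put
$$
I=\{h\in W\mid h[0],\ldots,h[k]\in N\}.
$$
This subgroup is normal in $W$ and does not contain $g$.
If $h\in I$, then $h[0]=e$, and~\eqref{eq:B} gives $B(h)\in I$.
Thus, $W/I$ is an RB-group in which $g$ is nontrivial.
As a group, it embeds into $(K_k/N)^{k+1}$, so it is finite (of $p$-power order).
\end{proof}

\begin{corollary}
Let $A$ be a finite skew left brace or, more generally, a computable one.
Then it is decidable whether an expression built from elements of $A$ by the operations $\cdot$, ${}^{-1}$, $B$ is trivial in $U(A)$.
\end{corollary}

\begin{proof}
The trivial expressions are those derivable from the axioms of RB-groups and the multiplication tables of $A$, so they can be enumerated.
By~\eqref{eq:member} and induction, the word problem in $K_k$ is solvable uniformly in $k$.
So, we can enumerate the expressions having a nontrivial coordinate, and by Theorem~\ref{thm:main}a these are exactly the nontrivial ones.
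\end{proof}

\section{Free Rota--Baxter groups and free skew left braces}

\subsection{Free Rota--Baxter groups}

Now consider the initial pair $(F(X),\{e\})$.
Here $K_k$ is the free group on the letters $x[j]$, $x\in X$, $0\leq j\leq k$, and $B$ is the operator~\eqref{eq:partial}.
Denote by $R(X)$ the RB-subgroup of $W$ generated by $X$.
Theorem~\ref{thm:general} gives the following group analogue of Rota's theorem.

\begin{theorem}\label{thm:freeRB}
$R(X)$ is the free RB-group on $X$. The operator $B$ is injective on it, and
$$
R(X)=F(X)*B(R(X)).
$$
The group $R(X)$ is free with the basis $X\cup B(T)$, and $R(X)^{(\circ)}$ is free with the basis~$T$.
\end{theorem}

\begin{remark}\label{rem:GGLZ}
In the arXiv version of~\cite{GGLZ}, the elements of the free RB-group are taken to be the reduced bracketed words without subwords $B(u)B(v)$ and $B(u)^{-1}B(v)^{-1}$.
The distinct words $B(x)^{-1}$ and $B(B(x)^{-1}x^{-1}B(x))$ are both of this kind, but by~\eqref{eq:basic} they are equal in every RB-group.
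So, these words do not give a normal form, and we make no use of that construction.
\end{remark}

For a group $Q$, let $\Sigma_n(Q)$ be the RB-group $Q^{n+1}$ with the operator~\eqref{eq:partial} restricted to the coordinates $0,\ldots,n$.

\begin{theorem}\label{thm:identities}
Let $w$ be a word in $X$ and the operations $\cdot$, ${}^{-1}$, $B$ which has at most $n$ distinct subwords of the form $B(u)$. Let $p$ be a prime.
The following are equivalent:

a) the identity $w=e$ holds in all RB-groups,

b) the identity $w=e$ holds in $\Sigma_n(Q)$ for all finite $p$-groups $Q$,

c) $w[n]=e$ in the free group $K_n$.

\noindent In particular, $R(X)$ is residually $p$-finite.
\end{theorem}

\begin{proof}
Clearly, a) implies b).
If $w[n]\neq e$, take a homomorphism $\varphi$ from $K_n$ to a finite $p$-group $Q$ with $\varphi(w[n])\neq e$.
Then $g\mapsto(\varphi(g[0]),\ldots,\varphi(g[n]))$ is a homomorphism of RB-groups $W\to\Sigma_n(Q)$ which does not kill $w$. So, b) implies c).

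To derive a) from c), let $B(u_1),\ldots,B(u_n)$ include all the subwords in question, and regard them as elements of $R(X)$.
Let $\Lambda$ be the subgroup of $R(X)^{(\circ)}$ generated by $u_1,\ldots,u_n$, and let $S=B(\Lambda)$.
By Theorem~\ref{thm:freeRB}, $X$ and $S$ generate the free product $V=F(X)*S$.
It contains $w$ and all $u_i$, hence also $B_+(\Lambda)$.
We show that the projection $g\mapsto g[n]$ is injective on $V$.

Put $N_k=\{g\in S\mid g[k]=e\}$. Then $N_0=S$, and $S/N_k$ is a free group of rank at most $n$.
For $k\geq1$ we have $K_k=F(X)[k]*K_{k-1}$ and $S[k]\subseteq K_{k-1}$.
So, for all $k\geq0$ the kernel of the $k$th projection on $V$ is the normal closure of $N_k$ in~$V$.

Let $\kappa$ be the endomorphism of $\bigcup_kK_k$ defined by $\kappa(x[0])=e$ and $\kappa(x[j+1])=x[j]$.
The sequences $g\in W$ with $\kappa(g[k+1])=g[k]$ for all $k$ form a subgroup containing $X$, and by~\eqref{eq:partial} it is closed under $B$.
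So, it contains $R(X)$, and therefore
$$
N_0\supseteq N_1\supseteq N_2\supseteq\ldots,\qquad \textstyle\bigcap_kN_k=\{e\}.
$$

Suppose that $N_k=N_{k+1}$. Then the projections with the indices $k$ and $k+1$ have the same kernel on $V$.
By~\eqref{eq:shift}, for $\gamma\in\Lambda$ we get
$$
B(\gamma)\in N_{k+1}\iff B_+(\gamma)[k]=e\iff B_+(\gamma)[k+1]=e\iff B(\gamma)\in N_{k+2}.
$$
Thus, $N_{k+1}=N_{k+2}$, and the chain is constant from the index $k$ on.

On the other hand, free groups of finite rank are Hopfian.
So, $N_k\neq N_{k+1}$ implies that the rank of $S/N_{k+1}$ is greater than the rank of $S/N_k$.
As these ranks do not exceed $n$, the chain is constant from the index $n$ on.
Hence, $N_n=\{e\}$, and the $n$th projection is injective on $V$.
So, c) implies $w=e$ in $R(X)$, which is~a).
\end{proof}

\begin{example}
The index $n$ in Theorem~\ref{thm:identities} is optimal for every $n\geq1$.
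The word $w=B^n(x)$ has $w[0]=\ldots=w[n-1]=e$ and $w[n]=x[0]$.
\end{example}

\subsection{Free skew left braces}

Let $S(X)$ be the skew left subbrace of $R(X)$ generated by $X$.
As was noted in~\cite[\S3]{BG}, it is the free skew left brace on $X$.
Indeed, a map from $X$ to a skew left brace $A$ extends to a homomorphism $R(X)\to U(A)$, and this homomorphism takes $S(X)$ into~$A$.
Thus, the free skew left brace consists of the sequences obtained from $(x[0],x[1],\ldots)$, $x\in X$, by the coordinatewise product, the product
$$
(g\circ h)[k]=g[k]g[k-1]\ldots g[0]\cdot h[k]\cdot\big(g[k-1]\ldots g[0]\big)^{-1},
$$
and the two inversions.

\begin{theorem}\label{thm:freebrace}
Let $S=S(X)$ be the free skew left brace on a set $X$.

a) The group $S^{(\circ)}$ is free. The group $S^{(\cdot)}$ is free, and the elements $\lambda_a(x)$, $(a,x)\in S\times X$, are pairwise distinct and form its basis.

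b) $S$ is residually $p$-finite for every prime $p$.
In particular, an identity which holds in all skew left braces of $p$-power order holds in all skew left braces.

c) The word problems for free skew left braces and for free RB-groups are solvable in polynomial time.
\end{theorem}

\begin{proof}
a) The group $S^{(\circ)}$ is a subgroup of the free group $R(X)^{(\circ)}$.
In the free product $F(X)*B(R(X))$, the subgroups $bF(X)b^{-1}$, $b\in B(R(X))$, generate their free product.
Since $B$ is injective, the elements $\lambda_a(x)=B(a)xB(a)^{-1}$, $(a,x)\in S\times X$, freely generate a subgroup $S'$ of $S^{(\cdot)}$.
It contains $X$ and is invariant under all $\lambda_a$, $a\in S$.
The formulas $a\circ b=a\lambda_a(b)$ and $\bar a=\lambda_{\bar a}(a^{-1})$ show that $S'$ is a subbrace. So, $S'=S$.

b) This follows from Theorem~\ref{thm:identities}.

c) Let $w$ be a word of size $\ell$ in either signature.
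After the substitutions $u\circ v=uB(u)vB(u)^{-1}$ and $\bar u=B(u)^{-1}u^{-1}B(u)$, it has $n\leq\ell$ distinct subwords of the form $B(u)$.
By Theorem~\ref{thm:identities}, we have to decide whether $w[n]=e$.

For each subword $u$ of the original word and each $k\leq n$, introduce variables for $u[k]^{\pm1}$ and $B(u)[k]^{\pm1}$.
By the above substitutions and~\eqref{eq:B}, each of them is a letter, the empty word, or a product of at most four earlier variables.
So, $w[n]$ is given by a straight-line program of size $O(\ell^2)$.
Enumerate the letters which occur as $z_1,z_2,\ldots$ and embed the group they generate into $F(\{a,b\})$ by $z_i\mapsto a^iba^{-i}$; the size remains polynomial.
It remains to apply the theorem of M.~Lohrey~\cite{Lohrey}: one can decide in polynomial time whether a word given by a straight-line program is trivial in a fixed free group of finite rank.
\end{proof}

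For $U(A)$, our algorithm comes with no bound on the number of coordinates to be inspected. This leaves the following question.

\begin{question}
Let $A$ be a finite skew left brace. Is the word problem in $U(A)$ solvable in polynomial time?
\end{question}

\begin{thebibliography}{99}

\bibitem{AEM}
M.~J.~H. Al-Kaabi, K. Ebrahimi-Fard, D. Manchon,
Free post-groups, post-groups from group actions, and post-Lie algebras,
J. Geom. Phys. {\bf 198} (2024), 105129.

\bibitem{BG1}
V.~G. Bardakov, V. Gubarev,
Rota--Baxter operators on groups, arXiv:2103.01848.

\bibitem{BG}
V.~G. Bardakov, V. Gubarev,
Rota--Baxter groups, skew left braces, and the Yang--Baxter equation,
J. Algebra {\bf 596} (2022), 328--351; arXiv:2105.00428.

\bibitem{BKSZZ}
V.~G. Bardakov, T.~A. Kozlovskaya, P.~P. Sokolov, K.~V. Zimireva, M.~N. Zonov,
Some properties of relative Rota--Baxter operators on groups, arXiv:2404.12632.

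\bibitem{BS}
P. Belwal, M. Singh,
Skew braces and Rota--Baxter operators on semi-direct products, arXiv:2509.13959.

\bibitem{CS}
A. Caranti, L. Stefanello,
Skew braces from Rota--Baxter operators: a cohomological characterisation and some examples, arXiv:2201.03936.

\bibitem{EGP}
K. Ebrahimi-Fard, J.~M. Gracia-Bond\'{\i}a, F. Patras,
Rota--Baxter algebras and new combinatorial identities, arXiv:math/0701031.

\bibitem{GGLZ}
X. Gao, L. Guo, Y. Liu, Z.-C. Zhu,
Operated groups, differential groups and Rota--Baxter groups with an emphasis on the free objects, arXiv:2209.04922.

\bibitem{GV}
L. Guarnieri, L. Vendramin,
Skew braces and the Yang--Baxter equation,
Math. Comp. {\bf 86} (2017), 2519--2534.

\bibitem{Gub}
V. Gubarev,
Universal enveloping Lie Rota--Baxter algebras of pre-Lie and post-Lie algebras,
Algebra Logic {\bf 58} (2019), 1--14.

\bibitem{GK13}
V. Gubarev, P. Kolesnikov,
Embedding of dendriform algebras into Rota--Baxter algebras,
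Cent. Eur. J. Math. {\bf 11} (2013), 226--245.

\bibitem{GK17}
V. Gubarev, P. Kolesnikov,
Gr\"obner--Shirshov basis of the universal enveloping Rota--Baxter algebra of a Lie algebra,
J. Lie Theory {\bf 27} (2017), 887--905.

\bibitem{GLS}
L. Guo, H. Lang, Y. Sheng,
Integration and geometrization of Rota--Baxter Lie algebras,
Adv. Math. {\bf 387} (2021), 107834.

\bibitem{JLPTV}
E. Jespers, T. Letourmy, S. Properzi, M. Trombetti, A. Van Antwerpen,
Free skew braces and free solutions of the Yang--Baxter equation, preprint (cited from memory; not used in the proofs).

\bibitem{Lohrey}
M. Lohrey,
Word problems and membership problems on compressed words,
SIAM J. Comput. {\bf 35} (2006), 1210--1240.

\bibitem{Orza}
J. Orza,
A construction of the free skew brace, arXiv:2002.12131.

\bibitem{Rota}
G.-C. Rota,
Baxter algebras and combinatorial identities. I,
Bull. Amer. Math. Soc. {\bf 75} (1969), 325--329.

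\bibitem{Rump}
W. Rump,
Braces, radical rings, and the quantum Yang--Baxter equation,
J. Algebra {\bf 307} (2007), 153--170.

\bibitem{Serre}
J.-P. Serre,
Trees, Springer, Berlin, 1980.

\bibitem{Problems}
L. Vendramin,
Problems on skew left braces,
Adv. Group Theory Appl. {\bf 7} (2019), 15--37.

\end{thebibliography}
\end{document}
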